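\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}

\newcommand{\Aone}{{\mathbf A}_1}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\regA}{\mathcal{A}}
\newcommand{\regR}{\mathcal{R}}
\newcommand{\regT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
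\numberwithin{lemma}{section}

\title[A short proof of Manin's conjecture for a quartic surface]{A short proof of Manin's conjecture for a singular quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Loughran's theorem that Manin's conjecture holds for a split quartic del Pezzo surface of type $2\Aone$ with eight lines. It uses only lattice points in the plane and the classical moments of the divisor function, and it yields an explicit error term.
\end{abstract}

\maketitle

\section{Introduction}

The height of a point $x\in\PP^n(\QQ)$ with coprime integer coordinates $x_0,\ldots,x_n$ is $H(x)=\max_i|x_i|$. For a subvariety $U\subset\PP^n$, put
$$N_U(B)=\#\{x\in U(\QQ):H(x)\leq B\}.$$
Manin's conjecture \cite{FMT89} predicts that $N_U(B)\sim cB(\log B)^{\rho-1}$ when $U$ is the complement of the lines on an anticanonically embedded del Pezzo surface with dense rational points. Here $\rho$ is the Picard rank of the minimal desingularisation, and $c$ is the constant defined by Peyre \cite{Pey95}.

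This paper concerns the split quartic del Pezzo surface
$$S:\quad x_0x_1=x_2^2,\qquad x_3x_4=x_2(x_1-x_0)$$
in $\PP^4$. It has two $\Aone$ singularities and eight lines, and the complement $U$ of the lines is given by $x_0x_1x_2x_3x_4\neq0$.

\begin{theorem}\label{thm:main}
As $B\to\infty$ we have
$$N_U(B)=c_SB(\log B)^5+O\left(B(\log B)^4(\log\log B)^3\right),$$
where $c_S$ is Peyre's constant. Explicitly,
$$c_S=\frac{5-2\log2}{90}\prod_p\left(1-\frac1p\right)^6\left(1+\frac6p+\frac1{p^2}\right).$$
\end{theorem}

With the error term $o(B(\log B)^5)$, this is the main theorem of Loughran \cite{Lou12}. Our aim is a simpler proof, and the sharper error term is a by-product. We keep Loughran's plan, which is to count points on the conics
$$xy=F(a,b)z^2,\qquad F(a,b)=ab(b^2-a^2),$$
and to evaluate the resulting restricted divisor sum over $a,b\leq X$ by the hyperbola method. Like him, we average lattice point errors by an argument of Daniel \cite{Dan99}, which Heath-Brown \cite{HB03} adapted to four linear forms. The simplification comes from three changes.

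First, we keep $a$ and $b$ coprime throughout. A condition $q\mid F(a,b)$ then places $(a:b)$ in certain residue classes modulo $q$, and each class contains at most $1+X^2/q$ of our pairs, by the spacing of Farey fractions. After the hyperbola method there are only $O(X^2)$ classes to consider, so the term $1$ is harmless. This disposes of the largest moduli, for which \cite{Lou12} needs the theorem of de la Bret\`eche and Browning \cite{BB06} on sums of arithmetic functions over binary forms.

Second, we divide the points of each conic into families indexed by the factorisations $F(a,b)=uv$. The size of a family is at most the area of a plane region, and is usually close to that area times a weight $w(u,v)$. The remaining families can then be bounded by subtracting two instances of our asymptotic formula. No separate theory of upper bounds, for conics or for divisor sums, is required.

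Third, the weight $w$ is invariant under the symmetries of the hyperbola method. We may therefore apply that method first and expand $w$ afterwards. This avoids the divisor sums over general lattices in \cite{Lou12}, and the uniform bounds needed to add them up. It also reduces every Euler factor, including the one at $2$, to the mean value of $\nu_p(F)$.

The individual tools are familiar. The spacing bound is a special case of \cite[Lem.~2]{HB84}, which is used for another error term in \cite{Lou12}. Primitive points in lattices are counted in work on other conic bundles, such as \cite{Sof16} and \cite{HBL25}. Restricted divisor sums with multiplicative weights appear in \cite{BB10}. Close in spirit is the elementary treatment of the split quintic del Pezzo surface by Bernert and Derenthal \cite{BD25}. We use no result from these papers. Apart from textbook facts we quote only the value of the nef cone volume, and only to identify $c_S$ as Peyre's constant.

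Section \ref{sec:useful} contains two preliminary estimates. We treat the restricted divisor sum in Section \ref{sec:div}, and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

\textbf{Notation}: We write $\nu_p$ for the $p$-adic valuation, $\tau$ for the divisor function, and $\psi(n)=n\prod_{p\mid n}(1+1/p)=\#\PP^1(\ZZ/n\ZZ)$. The letters $\dd,\kk,\mm,\nn,\qq$ denote elements of $\NN^4$, and the corresponding plain letter denotes the product of the entries, so that $d=d_1d_2d_3d_4$. Products, divisibility and logarithms of vectors are taken coordinatewise. A starred sum runs over coprime integers $a,b$, and we often write $F$ for $F(a,b)$. The linear factors of $F$ are
$$\ell_1=a,\qquad\ell_2=b,\qquad\ell_3=b+a,\qquad\ell_4=b-a.$$
All implied constants are absolute.

\subsection{The leading constant}\label{sec:constant}
Let $\tS$ be the minimal desingularisation of $S$. It is split of Picard rank $6$, so Peyre's constant is
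$$c_S=\alpha(\tS)\,\omega_\infty\fS,\qquad\fS=\prod_p\left(1-\frac1p\right)^6\omega_p,$$
where $\alpha(\tS)=1/720$ by \cite[Table 5]{Der07}. On the chart $(\theta^2:1:\theta:x:F(\theta,1)/x)$ the Leray form is $\pm\mathrm{d}\theta\intd x/x$. Hence the local densities, for $p\leq\infty$, are
$$\omega_p=\int_{\QQ_p^2}\frac{\mathrm{d}\theta\intd x}{|x|_p\max\{1,|\theta|_p^2,|x|_p,|F(\theta,1)/x|_p\}}.$$
The measure being integrated is invariant under $(\theta,x)\mapsto(1/\theta,x/\theta^2)$, so it is enough to integrate over $x$ when $|\theta|_p\leq1$.

For $p=\infty$ the integral over $x$ is $4f(|\theta|)$, where
$$f(\theta)=1-\tfrac12\log\left(\theta(1-\theta^2)\right)\qquad(0<\theta<1).$$
Thus $\omega_\infty=16J$ with $J=\int_0^1f(\theta)\intd\theta=\frac52-\log2$. Note that $f$ is positive, convex and square-integrable.

For a prime $p$ the integral over $x$ is $1+1/p+(1-1/p)\nu_p(F(\theta,1))$. The measure $\mathrm{d}\theta/\max\{1,|\theta|_p^2\}$ is the uniform measure on $\PP^1(\ZZ_p)$ of total mass $1+1/p$. Therefore
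\begin{equation}\label{eq:sigma}
\omega_p=\left(1+\frac1p\right)^2\sigma_p,\qquad\sigma_p=1+\frac{p-1}{p+1}\,\mathbb{E}\,\nu_p(F),
\end{equation}
where $\mathbb{E}$ is the mean over $\PP^1(\ZZ_p)$. Each $\nu_p(\ell_i)$ has mean $\sum_{j\geq1}1/\psi(p^j)=p/(p^2-1)$. So $\mathbb{E}\,\nu_p(F)=4p/(p^2-1)$ and $\omega_p=1+6/p+1/p^2$. In conclusion
\begin{equation}\label{eq:cS}
c_S=\frac{J\fS}{45},\qquad\fS=\frac1{\zeta(2)^2}\prod_p\left(1-\frac1p\right)^4\sigma_p.
\end{equation}
This is the value in Theorem \ref{thm:main}, and it agrees with \cite[Sec.~1.1]{Lou12}.

\section{Useful results}\label{sec:useful}

\subsection{Lattice point counting}
A vector in $\ZZ^2$ is \emph{primitive} if its entries are coprime. Two primitive vectors $\xx,\xx'$ have the same image in $\PP^1(\ZZ/Q\ZZ)$ if and only if $Q\mid\det(\xx,\xx')$. This divides the primitive vectors into $\psi(Q)$ \emph{classes modulo $Q$}. The class of $\xx$ consists of the primitive vectors lying in the lattice $\ZZ\xx+Q\ZZ^2$, which has determinant $Q$. For $X\geq1$ let
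$$\regT=\{(a,b)\in\RR^2:0<a<b\leq X\}.$$

\begin{lemma}\label{lem:lattice}
Let $\regR\subset\regT$ be convex. Let $\cC$ be a class modulo $Q$, and let $\yy$ be a shortest non-zero vector of its lattice $\Lambda$. Then
$$\#(\cC\cap\regR)-\frac{\vol\regR}{\zeta(2)\psi(Q)}\ll\min\left\{1+\frac{X^2}{Q},\ \tau(Q)\left(\frac{X}{|\yy|}\right)^{4/3}\right\}.$$
\end{lemma}

\begin{proof}
Distinct points $(a,b),(a',b')$ of $\cC\cap\regR$ satisfy $|a/b-a'/b'|\geq Q/X^2$. These fractions lie in $(0,1)$, so $\#(\cC\cap\regR)\leq1+X^2/Q$. This gives the first bound.

For the second, we note that any lattice $\Gamma\subset\RR^2$ with first minimum $\gamma$ satisfies
\begin{equation}\label{eq:Gamma}
\#(\Gamma\cap\regR)=\frac{\vol\regR}{\det\Gamma}+O\left((X/\gamma)^{4/3}\right).
\end{equation}
Indeed, in a reduced basis of $\Gamma$ the points of $\regR$ have coordinates $O(X/\gamma)$. By convexity the error is $O(1+X/\gamma)$, which suffices if $\gamma\leq2X$. If $\gamma>2X$, then $\Gamma\cap\regR$ is empty and $\vol\regR/\det\Gamma\ll(X/\gamma)^2$, which also suffices.

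Extend $\xx\in\cC$ to a basis $\xx,\xx'$ of $\ZZ^2$, so that $\Lambda=\ZZ\xx+\ZZ Q\xx'$. For $j\in\NN$ put $j'=j/\gcd(j,Q)$. Then
$$\Lambda\cap j\ZZ^2=\ZZ j\xx+\ZZ j'Q\xx'\subset j'\Lambda.$$
This lattice has determinant $jj'Q$ and first minimum at least $j'|\yy|$. M\"obius inversion and \eqref{eq:Gamma} give
$$\#(\cC\cap\regR)=\vol\regR\sum_{j\geq1}\frac{\mu(j)}{jj'Q}+O\left(\sum_{j\geq1}\left(\frac{X}{j'|\yy|}\right)^{4/3}\right).$$
The first sum equals $1/(\zeta(2)\psi(Q))$ by its Euler product. In the second, each value of $j'$ occurs at most $\tau(Q)$ times.
\end{proof}

\subsection{Divisor moments}
For non-zero $\yy\in\ZZ^2$, let $\tau^*(\yy)$ be the product of the numbers $\tau(|\ell_i(\yy)|)$ over those $i$ with $\ell_i(\yy)\neq0$. Thus $\tau(F(a,b))\leq\tau^*(a,b)$ for $0<a<b$.

\begin{lemma}\label{lem:moment}
Let $C=2^{24}$. For $Y\geq1$ we have
$$\sum_{0<|\yy|\leq Y}\tau^*(\yy)^6\ll Y^2(\log2Y)^C.$$
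\end{lemma}

\begin{proof}
We have $\tau^*(\yy)^6\leq\sum_{i:\ell_i(\yy)\neq0}\tau(|\ell_i(\yy)|)^{24}$, and each $\ell_i$ takes any given value $O(Y)$ times. Now use the classical bound $\sum_{n\leq2Y}\tau(n)^{24}\ll Y(\log2Y)^{C-1}$ \cite[(2.31)]{MV07}.
\end{proof}

\section{A restricted divisor problem}\label{sec:div}

The weight arising from the conics is
\begin{equation}\label{def:w}
w(u,v)=\frac{\varphi(u)\varphi(v)}{uv}\prod_{p\nmid uv}\left(1-\frac1{p^2}\right)\qquad(u,v\in\NN).
\end{equation}
For $X,T\geq1$ and coprime integers $0<a<b$, define
$$W(a,b;T)=\sum_{\substack{uv=F(a,b)\\u,v\leq T}}w(u,v),\qquad D(X,T)=\sumstar_{0<a<b\leq X}f(a/b)W(a,b;T),$$
and
$$V(X,T)=\vol\left\{\eeta\in[0,\log X]^4:\log(X^4/T)\leq\eta_1+\eta_2+\eta_3+\eta_4\leq\log T\right\}.$$

\begin{theorem}\label{thm:div}
For $X\geq3$ and $T\geq1$ we have
$$D(X,T)=\tfrac12J\fS X^2V(X,T)+O\left(X^2(\log X)^3\log\log X\right).$$
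\end{theorem}

We shall apply this in the following form.

\begin{corollary}\label{cor:div}
For $B\geq9$ and $1\leq K\leq B$ we have
$$\sumstar_{0<a<b\leq\sqrt B}\frac{f(a/b)}{b^2}W(a,b;B/K)=\frac{J\fS}{360}(\log B)^5+O\left((\log B)^4\log(K\log B)\right).$$
\end{corollary}

\subsection{Some multiplicative functions}
The Euler factor of $w(u,v)$ at $p$ is $1-1/p^2$, $1-1/p$ or $(1-1/p)^2$, according as $p$ divides neither, one or both of $u$ and $v$. Hence $0<w\leq1$, and $w(u,v)$ depends only on $uv$ and $\gcd(u,v)$. Comparing Euler factors also gives
\begin{equation}\label{eq:wexpand}
w(u,v)=\frac1{\zeta(2)}\sum_{k\mid v}\frac{\mu(k)u}{\psi(uk)}.
\end{equation}

Next we write $F(a,b)=L_1L_2L_3L_4$ with pairwise coprime factors, for every primitive $(a,b)$. If $a+b$ is odd we take $L_i=\ell_i$. Otherwise $\ell_3,\ell_4$ are even, and exactly one of them is $2$ modulo $4$. We halve that one and double the other to obtain $L_3,L_4$, and keep $L_1=a$, $L_2=b$. Let $\cC(\qq)$ be the set of primitive $(a,b)$ with $q_i\mid L_i$ for all $i$. It is empty unless the $q_i$ are pairwise coprime.

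\begin{lemma}\label{lem:classes}
The set $\cC(\qq)$ is a union of at most $12$ classes modulo $4q$. Every vector $\yy$ in the lattice of one of these classes satisfies $q_i\mid2\ell_i(\yy)$ for all $i$.
\end{lemma}

\begin{proof}
The class of $(a,b)$ modulo $4$ determines whether $L_i$ is $\ell_i$, $2\ell_i$ or $\ell_i/2$. So membership of $\cC(\qq)$ depends only on the class modulo $4q$. Any $\xx\in\cC(\qq)$ satisfies $q_i\mid2\ell_i(\xx)$, which gives the second assertion. If also $\xx'\in\cC(\qq)$, then $q_i\mid2\det(\xx,\xx')$, since $\ell_i$ is a coordinate in some basis of $\ZZ^2$. Thus $\cC(\qq)$ lies in a single class modulo $q'=q/\gcd(q,2)$. This class splits into $\psi(4q)/\psi(q')\leq12$ classes modulo $4q$.
\end{proof}

Let $\delta(\qq)$ be the proportion of the classes modulo $4q$ that lie in $\cC(\qq)$. Then $\delta(\qq)\ll1/q$, and $\delta(\qq)=1/(p+1)$ if $q=p$ is an odd prime. The function $\delta$ is multiplicative by the Chinese remainder theorem, because $L_i$ and $\ell_i$ have the same odd part.

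\begin{lemma}\label{lem:mean}
Let $Z\geq1$ and let $P\subset[0,Z]^4$ be a convex polytope. Then
$$\frac1{\zeta(2)^2}\sum_{\log\dd\in P}\ \sum_{\kk\in\NN^4}\frac{\mu(k)\,d\,\delta(\dd\kk)}{\psi(dk)}=\fS\vol P+O(Z^3).$$
\end{lemma}

\begin{proof}
For an interval $I\subset[0,Z]$, the sum of $1/j$ over $j\in\NN$ with $\log j\in I$ is $|I|+O(1)$. Every line meets $P$ in an interval. Replacing sums by integrals one variable at a time, we obtain
\begin{equation}\label{eq:harmonic}
\sum_{\log\nn\in P}\frac1n=\vol P+O(Z^3).
\end{equation}

Write the sum over $\kk$ in the lemma as $g(\dd)/d$. Its summand is multiplicative in $(\dd,\kk)$. Hence $g(\dd)=\prod_pg_p(\dd_p)$, where $\dd_p$ is the $p$-part of $\dd$ and $g_p$ is defined like $g$ but with $k\in\{1,p\}$. When $d$ is a power of $p$ we have
$$g_p(\dd)=\frac{d^2\delta(\dd)}{\psi(d)}+O(p^{-2})=\begin{cases}1+O(p^{-2}),&d=1,\\1+O(p^{-1}),&d=p,\\O(1),&d>p.\end{cases}$$
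Define $h$ by $g(\dd)=\sum_{\mm\mid\dd}h(\mm)$. By M\"obius inversion in each coordinate, $h(\mm)=\prod_ph_p(\mm_p)$, where $h_p$ is $1+O(p^{-2})$, $O(p^{-1})$ and $O(1)$ in the same three cases. Hence $\sum_\mm|h(\mm)|m^{-2/3}$ converges.

We now put $\dd=\mm\nn$ and apply \eqref{eq:harmonic} to $(P-\log\mm)\cap[0,Z]^4$, which has volume $\vol P+O(Z^3\log m)$. This gives
$$\sum_{\log\dd\in P}\frac{g(\dd)}d=\vol P\sum_\mm\frac{h(\mm)}m+O(Z^3).$$
The last sum is an Euler product. Its factor at $p$ is $(1-1/p)^4$ times
$$\sum_{\dd:\,d\mid p^\infty}\frac{g_p(\dd)}d=\sum_{\qq:\,q\mid p^\infty}\frac{\delta(\qq)}{\psi(q)}\sum_{k\mid q}\mu(k)\frac qk=1+\frac{p-1}{p+1}\sum_{j\geq1}\ \sum_{\qq:\,q=p^j}\delta(\qq).$$
As the $L_i$ are pairwise coprime, the innermost sum on the right is the probability that $p^j\mid F$. Summing over $j$ gives $\mathbb{E}\,\nu_p(F)$. So the whole expression is the number $\sigma_p$ of \eqref{eq:sigma}, and the lemma follows from \eqref{eq:cS}.
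\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}
We may assume that $X$ is large. In this subsection we put
$$Z=\log X,\qquad K=Z^{3C},\qquad\kappa=\log K\ll\log\log X,$$
with $C$ as in Lemma \ref{lem:moment}. The main step is a level of distribution estimate which covers the whole range needed for the hyperbola method.

\begin{lemma}\label{lem:level}
Let $\regR\subset\regT$ be convex, and let
$$E(\qq)=\#(\cC(\qq)\cap\regR)-\frac{\delta(\qq)\vol\regR}{\zeta(2)}.$$
Then
$$\sum_{d_1,\ldots,d_4\leq3\sqrt X}\ \sum_{\kk\in\NN^4}\frac{|E(\dd\kk)|}k\ll X^2\kappa^8.$$
\end{lemma}

\begin{proof}
Write $\qq=\dd\kk$. We consider three ranges.

\emph{The range $k>K$.} We bound the two terms of $E(\qq)$ separately. A given $(a,b)$ lies in $\cC(\dd\kk)$ for at most $\tau(F)^2$ pairs $(\dd,\kk)$. By Lemma \ref{lem:moment} the contribution is
$$\ll\frac1K\sumstar_{0<a<b\leq X}\tau(F)^2+X^2\sum_{\dd:\,d_i\leq3\sqrt X}\frac1d\sum_{\kk:\,k>K}\frac1{k^2}\ll\frac{X^2Z^C}K+\frac{X^2Z^4}{K^{1/2}}\ll X^2.$$

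\emph{The range $k\leq K$, $q>X^2/K$.} Since $d\ll X^2$, Lemma \ref{lem:classes} and the first bound of Lemma \ref{lem:lattice} give $E(\qq)\ll1+X^2/q\ll X^2/d$. Moreover $d>X^2/K^2$, so each $d_i$ lies between $\sqrt X/(27K^2)$ and $3\sqrt X$. Each of the eight variables therefore contributes $O(\kappa)$ to the sum of $1/(dk)$, and the total is $O(X^2\kappa^8)$.

\emph{The range $k\leq K$, $q\leq X^2/K$.} Here we follow Daniel \cite{Dan99} and sum over the shortest vectors. If $\cC(\qq)$ is empty then $E(\qq)=0$. Otherwise let $\yy$ be a shortest non-zero vector in the union of the lattices of Lemma \ref{lem:classes}. By Minkowski's theorem and the second bound of Lemma \ref{lem:lattice},
$$|\yy|\ll\sqrt q\leq XK^{-1/2},\qquad d_ik_i\mid2\ell_i(\yy),\qquad E(\qq)\ll\left(\frac X{|\yy|}\right)^{4/3}\prod_{i=1}^4\tau(d_ik_i).$$
Fix $\yy$ and sum $\tau(d_ik_i)$ over $d_i$ and $k_i$. If $\ell_i(\yy)\neq0$, the result is at most $\tau(2|\ell_i(\yy)|)^3$. If $\ell_i(\yy)=0$, it is $O(X^{3/5})$, since $d_i\leq3\sqrt X$ and $k_i\leq K$. The latter happens for at most one $i$, and only when $\yy$ is a multiple of one of four fixed vectors. By Lemma \ref{lem:moment} and partial summation, the contribution is
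\begin{align*}
&\ll X^{4/3}\sum_{0<|\yy|\ll XK^{-1/2}}\frac{\tau^*(\yy)^3}{|\yy|^{4/3}}+X^{4/3+3/5}\sum_{j\geq1}\frac{\tau(j)^9}{j^{4/3}}\\
&\ll X^2K^{-1/3}Z^C+X^{29/15}\ll X^2.\qedhere
\end{align*}
\end{proof}

For a convex polytope $P\subset[0,Z/2+1]^4$ let
$$W_P(a,b)=\sum_{\substack{\log\dd\in P\\d_i\mid L_i}}w(d,F/d).$$
All the $d_i$ here are at most $3\sqrt X$. We evaluate the sum of $W_P$ over the triangle
$$\regA=\{(a,b)\in\regT:a\geq X/K,\ b-a\geq X/K\}.$$

\begin{lemma}\label{lem:small}
For any such $P$ we have
$$\sumstar_{(a,b)\in\regA}f(a/b)W_P(a,b)=\tfrac12J\fS X^2\vol P+O(X^2Z^3\kappa).$$
\end{lemma}

\begin{proof}
The divisors $k$ of $F/d$ correspond to the vectors $\kk$ with $d_ik_i\mid L_i$. For convex $\regR\subset\regT$, the identity \eqref{eq:wexpand} therefore gives
$$\sumstar_{(a,b)\in\regR}W_P(a,b)=\frac1{\zeta(2)}\sum_{\log\dd\in P}\ \sum_{\kk\in\NN^4}\frac{\mu(k)d}{\psi(dk)}\,\#(\cC(\dd\kk)\cap\regR).$$
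As $d/\psi(dk)\leq1/k$, Lemmas \ref{lem:level} and \ref{lem:mean} show that
\begin{equation}\label{eq:unweighted}
\sumstar_{(a,b)\in\regR}W_P(a,b)=\fS\vol\regR\vol P+O(X^2Z^3).
\end{equation}
On $\regA$ we have $0<f(a/b)\leq1+\kappa$, and so
$$f(a/b)=\int_0^{1+\kappa}\left(1-\mathbf 1_{\regA_r}(a,b)\right)\mathrm{d}r,\qquad\regA_r=\{(a,b)\in\regA:f(a/b)\leq r\}.$$
The sets $\regA_r$ are convex, because the sublevel sets of $f$ are intervals. Apply \eqref{eq:unweighted} to $\regA$ and to $\regA_r$, and integrate over $r$. The sum in the lemma becomes
$$\fS\vol P\int_\regA f(a/b)\intd a\intd b+O(X^2Z^3\kappa).$$
The integral over $\regT$ is $\frac12JX^2$. Since $\regT\setminus\regA$ has area $O(X^2/K)$, the Cauchy--Schwarz inequality shows that the integral over $\regA$ differs from this by $O(X^2K^{-1/2})$. This is negligible, as $\vol P\leq Z^4$.
\end{proof}

We can now estimate $D(X,T)$. There are $O(X^2/K)$ integer points in $\regT\setminus\regA$, and they satisfy $f(a/b)\ll Z$ and $W(a,b;T)\leq\tau(F)$. By Cauchy--Schwarz and Lemma \ref{lem:moment}, they contribute
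$$\ll Z(X^2/K)^{1/2}(X^2Z^C)^{1/2}\ll X^2.$$
For primitive $(a,b)\in\regA$ we have $X/(2K)\leq L_i\leq4X$, and hence
\begin{equation}\label{eq:Lsize}
Z-2\kappa<\log L_i<Z+2.
\end{equation}

A factorisation $F=uv$ amounts to four factorisations $L_i=u_iv_i$, with $u=\prod u_i$ and $v=\prod v_i$. Given $I\subset\{1,2,3,4\}$ and divisors $d_i\mid L_i$, consider the factorisation with $u_i=d_i$ for $i\in I$ and $v_i=d_i$ for $i\notin I$. Exchanging $u_i$ and $v_i$ changes neither $uv$ nor $\gcd(u,v)$, so
$$w(u,v)=w(d,F/d).$$
Put $\lambda_I(\eeta)=\sum_{i\in I}\eta_i+\sum_{i\notin I}(Z-\eta_i)$. By \eqref{eq:Lsize}, the numbers $\log u$ and $\log v$ are within $8\kappa$ of $\lambda_I(\log\dd)$ and $4Z-\lambda_I(\log\dd)$ respectively. Accordingly we define convex polytopes
\begin{align*}
P_I^+&=\left\{\eeta\in[0,Z/2+1]^4:\max\{\lambda_I(\eeta),4Z-\lambda_I(\eeta)\}\leq\log T+8\kappa\right\},\\
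P_I^-&=\left\{\eeta\in[0,Z/2-\kappa]^4:\max\{\lambda_I(\eeta),4Z-\lambda_I(\eeta)\}\leq\log T-8\kappa\right\}.
\end{align*}
Every factorisation with $u,v\leq T$ arises from some $(I,\dd)$ with $\log\dd\in P_I^+$, on taking $d_i=\min\{u_i,v_i\}$. Conversely, the pairs $(I,\dd)$ with $\log\dd\in P_I^-$ give factorisations with $u,v\leq T$. These are distinct, because $d_i^2<L_i$ by \eqref{eq:Lsize}. As $w$ is positive, it follows that
\begin{equation}\label{eq:sandwich}
\sum_IW_{P_I^-}(a,b)\leq W(a,b;T)\leq\sum_IW_{P_I^+}(a,b).
\end{equation}

For each $I$, apply the reflections $\eta_i\mapsto Z-\eta_i$ with $i\notin I$. They turn $\lambda_I$ into $\eta_1+\cdots+\eta_4$, and the sixteen images of $[0,Z/2]^4$ tile $[0,Z]^4$. Moving a face of one of our polytopes by $O(\kappa)$ changes its volume by $O(Z^3\kappa)$. Hence
$$\sum_I\vol P_I^\pm=V(X,T)+O(Z^3\kappa).$$
Multiply \eqref{eq:sandwich} by $f(a/b)$, sum over $\regA$, and apply Lemma \ref{lem:small} to both bounds. This proves Theorem \ref{thm:div}. \qed

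\subsection{Proof of Corollary \ref{cor:div}}
By partial summation, the sum in the corollary equals
$$\frac{D(\sqrt B,B/K)}B+2\int_1^{\sqrt B}D(X,B/K)\frac{\mathrm{d}X}{X^3}.$$
The range $X<3$ contributes $O(1)$, and $V(X,B/K)=V(X,B)+O((\log X)^3\log K)$. So by Theorem \ref{thm:div} the sum is, up to the stated error,
$$J\fS\int_1^{\sqrt B}V(X,B)\frac{\mathrm{d}X}X=J\fS\left(\frac{\log B}2\right)^5\vol\Pi,$$
where
$$\Pi=\left\{(\eeta,\beta)\in\RR^5:0\leq\eta_i\leq\beta\leq1,\ 4\beta-2\leq\eta_1+\cdots+\eta_4\leq2\right\}.$$
For fixed $\beta$, the last two inequalities remove two disjoint congruent pieces from the cube $[0,\beta]^4$. In the simplex $\{\eta_i\geq0,\ \sum\eta_i<4\beta-2\}$ at most one coordinate exceeds $\beta$. Each piece therefore has volume $((4\beta-2)_+^4-4(3\beta-2)_+^4)/24$, where $r_+=\max\{r,0\}$. Integrating over $\beta$ gives
$$\vol\Pi=\frac15-\frac1{12}\left(\frac85-\frac4{15}\right)=\frac4{45}=\frac{2^5}{360},$$
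as required. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Parameterising the conics}
Let $B$ be large. For coprime integers $0<a<b$ and a factorisation $F(a,b)=uv$, put
$$\Omega=\{(s,t)\in\RR_{>0}^2:\max\{us^2,vt^2,b^2st\}\leq B\}.$$
Let $N(b,u,v)$ be the number of integer points of $\Omega$ with
\begin{equation}\label{eq:coprime}
\gcd(s,t)=\gcd(s,v)=\gcd(t,u)=1.
\end{equation}

\begin{lemma}\label{lem:param}
We have
$$N_U(B)=8\sumstar_{0<a<b\leq\sqrt B}\ \sum_{\substack{uv=F(a,b)\\u,v\leq B}}N(b,u,v).$$
\end{lemma}

\begin{proof}
Represent each point of $U(\QQ)$ by coprime integers with $x_0>0$. Then $x_1>0$ and $x_1\neq x_0$. We may exchange $x_0$ and $x_1$, or negate $x_2$, or negate $x_3$, provided that we negate $x_4$ each time. So at the cost of a factor $8$ we may assume that $x_0<x_1$ and that all coordinates are positive. The first equation of $S$ now shows that, in a unique way,
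$$(x_0,\ldots,x_4)=(a^2z,b^2z,abz,x,y)$$
with coprime $0<a<b$ and with $x,y,z\in\NN$. The remaining conditions are
$$xy=Fz^2,\qquad\gcd(x,y,z)=1,\qquad\max\{x,y,b^2z\}\leq B.$$

A prime $p\mid z$ divides exactly one of $x$ and $y$, and divides it to order at least $2\nu_p(z)$. With $s=\gcd(x,z)$ and $t=\gcd(y,z)$ we therefore have
$$(x,y,z)=(us^2,vt^2,st),\qquad uv=F,$$
and \eqref{eq:coprime} holds. Conversely, \eqref{eq:coprime} implies $\gcd(us^2,st)=s$ and $\gcd(vt^2,st)=t$. So this triple is coprime and determines $u,v,s,t$. The height condition says that $(s,t)\in\Omega$, and it forces $b^2,u,v\leq B$.
\end{proof}

\begin{lemma}\label{lem:conic}
We have $N(b,u,v)\leq Bf(a/b)/b^2$. If $u,v\leq B/K$ for some $K\geq1$, then
$$N(b,u,v)=w(u,v)\frac{Bf(a/b)}{b^2}+O\left(\frac{\tau(F)^2B\log B}{\sqrt{KF}}\right).$$
\end{lemma}

\begin{proof}
The region $\Omega$ is the part of the rectangle $(0,s_0]\times(0,t_0]$ on which $st\leq B/b^2$, where $s_0=\sqrt{B/u}$ and $t_0=\sqrt{B/v}$. Since $s_0t_0=B/\sqrt F\geq B/b^2$, we get
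$$\vol\Omega=\frac B{b^2}\left(1+\log\frac{b^2}{\sqrt F}\right)=\frac{Bf(a/b)}{b^2}.$$
For $m,n\in\NN$, attach the box $(s-m,s]\times(t-n,t]$ to each point $(s,t)$ of $\Omega\cap(m\ZZ\times n\ZZ)$. These boxes are disjoint, lie in $\Omega$, and cover $(\Omega-(m,n))\cap\RR_{>0}^2$. Hence
\begin{equation}\label{eq:boxes}
0\leq\frac{\vol\Omega}{mn}-\#\left(\Omega\cap(m\ZZ\times n\ZZ)\right)\leq\frac{s_0}m+\frac{t_0}n.
\end{equation}
The case $m=n=1$ is the first assertion.

If $\gcd(s,v)=\gcd(t,u)=1$, then $\gcd(s,t)$ is coprime to $F$. So M\"obius inversion gives
$$N(b,u,v)=\sum_{\substack{j\leq B\\\gcd(j,F)=1}}\sum_{k\mid v}\sum_{l\mid u}\mu(j)\mu(k)\mu(l)\,\#\left(\Omega\cap(jk\ZZ\times jl\ZZ)\right).$$
Insert \eqref{eq:boxes}, and extend the sum over $j$ to infinity in the main term. By \eqref{def:w} we obtain $w(u,v)\vol\Omega$, with an error
$$\ll\tau(F)^2\left((s_0+t_0)\log B+\frac{s_0t_0}B\right)\ll\tau(F)^2(s_0+t_0)\log B.$$
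Finally $s_0=\sqrt{Bv/F}\leq B/\sqrt{KF}$, and the same bound holds for $t_0$.
\end{proof}

\subsection{Summing over the conics}
Take $K=(\log B)^{3C}$, and write
$$M(T)=B\sumstar_{0<a<b\leq\sqrt B}\frac{f(a/b)}{b^2}W(a,b;T).$$
By Corollary \ref{cor:div}, both $M(B)$ and $M(B/K)$ are equal to
\begin{equation}\label{eq:M}
\frac{J\fS}{360}B(\log B)^5+O\left(B(\log B)^4\log\log B\right).
\end{equation}

We split the double sum in Lemma \ref{lem:param} into two parts. By Lemma \ref{lem:conic}, the terms with $u,v\leq B/K$ contribute $M(B/K)$, up to an error
$$\ll\frac{B\log B}{\sqrt K}\sum_{0<a<b\leq\sqrt B}\frac{\tau(F)^3}{\sqrt F}\leq\frac{B\log B}{\sqrt K}\sum_{0<a<b\leq\sqrt B}\left(\frac{\tau(F)^6}{b^2}+\frac1{a(b-a)}\right).$$
Here we used $F\geq a(b-a)b^2$. The last sum is $O((\log B)^{C+1})$ by Lemma \ref{lem:moment}, so this error is $O(B)$.

For the remaining terms we use the upper bound of Lemma \ref{lem:conic}. The standard estimate $\varphi(n)\gg n/\log\log3n$ shows that $1\ll w(u,v)(\log\log B)^2$ whenever $u,v\leq B$. By \eqref{eq:M}, these terms contribute
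$$\ll(\log\log B)^2\left(M(B)-M(B/K)\right)\ll B(\log B)^4(\log\log B)^3.$$
Restoring the factor $8$, we conclude that
$$N_U(B)=\frac{J\fS}{45}B(\log B)^5+O\left(B(\log B)^4(\log\log B)^3\right).$$
By \eqref{eq:cS}, this is Theorem \ref{thm:main}. \qed

\end{document}
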